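\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Determining unsteady water waves from the pressure at the bottom}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Existing exact results on recovering a water wave from the bottom pressure assume that the wave travels without change of form. We remove this assumption for the two-dimensional irrotational Euler equations. A smooth localized wave of any amplitude is determined by the pressure on an arbitrarily short piece of the bottom during an arbitrarily short time, unless the pressure disturbance decays faster than $e^{-\gamma|x|}$ for every $\gamma<\pi/h$, where $h$ is the depth. There is no exception for waves of elevation. For a given surface and a given shape of the velocity field, at most one velocity amplitude is exceptional. A second theorem, which includes periodic waves, needs data at one instant only and holds under an explicit pointwise inequality. The proofs combine an exact pressure relation with the argument principle.
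\end{abstract}

\section{Introduction}

A pressure gauge on the sea floor is useful as a wave gauge only to the extent that the pressure determines the surface. Let $\eta(x,t)$ be the height of the surface above a flat bottom, $h$ the undisturbed depth, $g$ the gravitational acceleration, and $p(x,t)$ the bottom pressure divided by the density. The hydrostatic and linear theories give, respectively,
\begin{equation}\label{linear}
\eta=p/g \qquad\text{and}\qquad \mathcal F\{\eta-h\}(k)=\cosh(kh)\,\mathcal F\{p/g-h\}(k),
\end{equation}
where $\mathcal F$ is the Fourier transform in $x$. These formulas apply to unsteady motions, but they are approximations.

Oliveras, Vasan, Deconinck \& Henderson \cite{OVDH} derived an exact nonlocal equation connecting $p$ and $\eta$ for traveling waves. Their uniqueness theorem concerns a solitary wave of known speed and sufficiently small pressure. The theory of traveling waves has advanced considerably since. Constantin \cite{Con} found an explicit formula for solitary waves of any amplitude, and its stability is studied in \cite{Sin}. Periodic waves are treated in \cite{CC,Cla}, extreme waves in \cite{CH}, rotational and overhanging waves in \cite{HL,CLH,LC}, and stratified waves in \cite{CW}. These methods use the steady Bernoulli law, which converts the bottom pressure algebraically into the bottom velocity once a constant is fixed.

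For an unsteady wave this step is unavailable. The bottom velocity solves $u_t+uu_x=-p_x$, so an entire unknown function, its initial value, replaces the constant. Bonneton \& Lannes \cite{BL} point out the restriction of the exact methods to steady waves and derive weakly nonlinear formulas for unsteady ones. Oliveras \cite{Oli} gives an exact unsteady map in the opposite direction, from surface variables to pressure. Observability and identifiability for the time-dependent equations have been studied for other kinds of data, see for instance \cite{Ala,LR}. We know of no earlier theorem showing that the bottom pressure determines a fully nonlinear unsteady wave.

We prove the following.
\begin{enumerate}
\item Two smooth localized waves with the same bottom pressure on a space-time rectangle are identical, unless $p-gh=O(e^{-\gamma|x|})$ for all $\gamma<\pi/h$ throughout the observation (Theorem~\ref{main}). No smallness, symmetry, analyticity or permanence of form is assumed.
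\item A wave with $\eta\ge h$ at some instant of the observation is always determined. For any other surface, at most one positive multiple of a given nonzero velocity field can fail to be determined (Corollary~\ref{cor}). In particular, a solitary wave of elevation is identified among all smooth localized motions, without knowledge of its speed.
\item Under an explicit inequality, $p$ and $p_t$ at one instant and the bottom velocity at one point determine the wave. No decay is needed, so periodic waves are included (Theorem~\ref{instant}).
\end{enumerate}

Section~\ref{sec:rel} derives the exact relations. Section~\ref{sec:inst} shows that they restrict how the difference of two velocity fields can rotate along the surface. Section~\ref{sec:main} applies this restriction far from the wave, where it holds regardless of amplitude.

\section{Exact relations between the pressure and an unsteady surface}\label{sec:rel}

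Let $I$ be a compact time interval of positive length. The fluid occupies $0<z<\eta(x,t)$, with velocity $(u,v)$ and pressure per unit density $P$. With $D_t=\partial_t+u\partial_x+v\partial_z$, the equations are
\begin{align}
&u_x+v_z=0,\quad u_z=v_x,\quad D_tu=-P_x,\quad D_tv=-P_z-g, && 0<z<\eta,\label{euler}\\
&v=0, && z=0,\\
&\eta_t+u\eta_x=v,\quad P=0, && z=\eta.\label{top}
\end{align}
The bottom pressure is $p(x,t)=P(x,0,t)$.

By a \emph{wave} we mean a solution for $x\in\mathbb R$, $t\in I$, such that $\inf\eta>0$ and $\eta,u,v,P$ are bounded together with all their derivatives. A wave is \emph{localized} if, for some $h>0$, the functions $\eta-h,u,v$ and all their derivatives are square integrable in space and time. Smooth Sobolev data of any size generate such solutions locally in time \cite{Lan}. By Sobolev embedding, the suprema of each of these functions over the regions $k\le x\le k+1$ form a square-summable sequence. In particular, $\nabla P\to(0,-g)$ and $p\to gh$ uniformly as $|x|\to\infty$.

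The function $w=u-iv$ is holomorphic in $\zeta=x+iz$ and real on the bottom. We extend such functions across the bottom by reflection, and write a prime for $\partial_\zeta$. Define
\begin{equation}
H=P+v^2,\qquad F=-(w_t+ww').
\end{equation}
From \eqref{euler} we have $P_x-iP_z=ig-w_t-\bar ww'$ and $v_x-iv_z=iw'$. Since $\bar w-2iv=w$, it follows that
\begin{equation}\label{HF}
H_x=\Re F,\qquad H_z=-g-\Im F .
\end{equation}
Thus $H$ is harmonic, with Cauchy data $H=p$, $H_z=-g$ on the bottom. At each time it is determined by the values of $p$ on any interval. Likewise $H_t$ is determined by $p_t$. For a localized wave and $z<\inf\eta$,
\begin{equation}\label{fourier}
H=g(h-z)+\frac1{2\pi}\int_{-\infty}^\infty e^{ikx}\cosh(kz)\,\mathcal F\{p-gh\}(k)\,dk ,
\end{equation}
and in the rest of the fluid $H$ is the analytic continuation of this expression.

Using $D_tv=-H_z+2vv_z-g$, we find throughout the fluid
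\begin{equation}\label{DP}
D_tP=H_t+uH_x+(3H_z+2g)v-4v^2v_z .
\end{equation}
Both $P$ and $D_tP$ vanish on the surface. Therefore
\begin{equation}\label{exact}
H=v^2,\qquad H_t+uH_x+(3H_z+2g)v=4v^2v_z\qquad\text{on } z=\eta .
\end{equation}
These equations are our replacement for the nonlocal equation of \cite{OVDH}. They contain no wave speed, and the only time derivative falls on the known function $H$.

We also need the familiar fact that
\begin{equation}\label{pos}
P>0\qquad\text{for } 0\le z<\eta .
\end{equation}
Indeed, $\Delta P=-2|\nabla v|^2$ and $P_z=-g$ on the bottom, so the even extension of $P$ is superharmonic. It is bounded and nonconstant, and it vanishes on $|z|=\eta$. Here and below we use the maximum principle for bounded functions on domains contained in a strip.

\medskip\noindent{\bf Remarks.}
\begin{itemize}
\item For steady waves, $H+gz$ is, up to a constant, the real part of the complex pressure introduced by Clamond \& Constantin \cite{CC}. The construction above extends their idea to unsteady flow.
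\item Formally expanding $H=v^2$ about $z=h$ and using \eqref{fourier} gives the linear formula in \eqref{linear} at first order. At second order, with $v\approx\eta_t$ and $H_z+g\approx-\eta_{tt}$, it gives the formula of \cite{BL}. No approximation is used below.
\item If a wave travels with speed $c$, then $(2c-u,-v)$ is another solution with the same surface and pressure. Some normalization of the current, such as rest at infinity, is therefore needed to determine the velocity.
\end{itemize}

\section{Uniqueness from the pressure at one instant}\label{sec:inst}

Consider two waves, labeled $1$ and $2$, at a time when both $p$ and $p_t$ agree on an interval of the bottom. Put
\[
S=\min(\eta_1,\eta_2),\qquad \Omega=\{0<z<S\},\qquad n=\eta_1-\eta_2,\qquad W=w_1-w_2 .
\]
The two waves have the same $H$, $H_t$ and $F$ in $\Omega$. Hence
\begin{equation}\label{dP}
P_1-P_2=v_2^2-v_1^2=(v_1+v_2)\Im W .
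\end{equation}
If $W\equiv0$, then \eqref{pos} and \eqref{dP} give $\eta_1=\eta_2$, so the waves coincide at that time.

We first find a boundary condition for $W$. Where $n\ne0$, let $\ell(x)$ be the value of $D_tP/P$ for the higher wave at $(x,S(x))$. Where $n=0$, let $\ell=0$. On $z=S$ the lower wave has $P=D_tP=0$, so in all cases
\[
(D_tP)_1-(D_tP)_2=\ell\,(P_1-P_2).
\]
Substitute \eqref{HF}, \eqref{DP} and \eqref{dP}. Since $(v_2-v_1)_z=\Re W'$, we have
\[
v_1^2v_{1,z}-v_2^2v_{2,z}=-\tfrac12(v_1^2+v_2^2)\Re W'-\tfrac12(v_1+v_2)(v_1+v_2)_z\Im W .
\]
The result is
\begin{equation}\label{bc}
\B W:=b\Re W'+A\Im W+H_x\Re W=0\qquad\text{on } z=S,
\end{equation}
where
\begin{equation}\label{coef}
b=2(v_1^2+v_2^2),\qquad A=g+3\Im F+(v_1+v_2)\bigl(2(v_1+v_2)_z-\ell\bigr).
\end{equation}
We regard $b$, $A$ and $H_x$ as given functions of $x$, so that $\B$ is a real-linear operator. Its leading coefficient may vanish, but it is never negative.

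To use this sign, we follow an argument along the boundary, as in Sturm--Pr\"ufer theory or in the index theory of Riemann--Hilbert problems. Let $f\in C^1(\overline\Omega)$ be holomorphic in $\Omega$ and real on the bottom. Call $x$ \emph{regular} for $f$ if $S$ is differentiable at $x$ and $f$ has no zero on the closed segment from $x$ to $x+iS(x)$. For such $x$, define
\[
\Theta_f(x)=\bigl[\text{increment of $\arg f$ from $x$ to $x+iS(x)$}\bigr]-\arctan S_x(x).
\]
Let $Z_f(x_1,x_2)$ count the zeros of $f$ in $\{x_1<x<x_2,\ |z|<S\}$ with multiplicity.

If $f\not\equiv0$, its regular points are dense. Indeed, the corners of $S$ are the simple zeros of $n$ and are countable, as are the interior zeros of $f$. The zeros of $f$ on $z=S$ form a closed set that contains no arc.

\begin{lem}\label{wind}
Let $x_1<x_2$ be regular for $f$. Suppose that on $[x_1,x_2]$ the function $A$ is bounded, $\sup\B f<0$, and
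\begin{equation}\label{cond}
A\ge |H_x|\max(|\eta_{1,x}|,|\eta_{2,x}|)+b\max(\eta_{1,xx},\eta_{2,xx},0).
\end{equation}
If $k$ is an integer with $(-1)^kf(x_1)>0$ and $\Theta_f(x_1)>(k+\frac12)\pi$, then
\[
\Theta_f(x_2)\ge\bigl(k+\tfrac12+Z_f(x_1,x_2)\bigr)\pi .
\]
\end{lem}

\begin{proof}
For small $\rho>0$, replace $S$ by the smooth function $Y=\frac12\bigl(\eta_1+\eta_2-\sqrt{n^2+\rho^2}\bigr)$. Differentiation shows that $Y_x$ is a convex combination of $\eta_{1,x}$ and $\eta_{2,x}$, and that $Y_{xx}\le\max(\eta_{1,xx},\eta_{2,xx})$. As $\rho\downarrow0$, $Y$ increases strictly and uniformly to $S$, and $Y_x\to S_x$ at $x_1$ and $x_2$. For all small $\rho$ outside a countable set, $f$ has no zero on $z=Y$. Moreover, the inequality $\B f<0$ persists on $[x_1,x_2]$ when $f$ and $f'$ are evaluated on $z=Y$ with the coefficients unchanged.

Put $\varphi(x)=f(x+iY)/(1+iY_x)$. At a point where $\varphi=ir$ with $r>0$,
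\[
f=ir-rY_x,\qquad \Re\varphi_x=\Re f'+\frac{rY_{xx}}{1+Y_x^2}.
\]
By \eqref{cond},
\[
b\Re\varphi_x<-r\Bigl(A-H_xY_x-\frac{bY_{xx}}{1+Y_x^2}\Bigr)\le0 .
\]
As $b\ge0$, this forces $\Re\varphi_x<0$. Thus $\varphi$ crosses the positive imaginary axis only counterclockwise.

Let $\Theta^\rho$ denote $\Theta_f$ computed with $Y$ in place of $S$. Since $(-1)^kf(x_1)>0$, there is a continuous argument $\vartheta$ of $\varphi$ with $\vartheta(x_1)=\Theta^\rho(x_1)-k\pi$. This exceeds $\pi/2$ for small $\rho$, and hence $\vartheta(x_2)>\pi/2$. Let $Z^\rho$ be the number of zeros in $\{x_1<x<x_2,\ |z|<Y\}$. The argument principle and the reflection symmetry give
\[
\pi Z^\rho=\Theta^\rho(x_2)-\Theta^\rho(x_1)-\vartheta(x_2)+\vartheta(x_1)<\Theta^\rho(x_2)-(k+\tfrac12)\pi .
\]
Now let $\rho\to0$.
\end{proof}

When \eqref{cond} holds everywhere with some room to spare, the lemma leads directly to uniqueness.

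\begin{thm}\label{instant}
Suppose that at time $t_0$ each of two waves satisfies
\[
0<h_-\le\eta\le h_+,\quad |\eta_x|\le\mu,\quad \eta_{xx}\le\kappa,\quad |F|\le a,\quad |v|\le V,\quad |v_z|\le\Lambda,\quad |D_tP|\le\Lambda P,
\]
where $\kappa\ge0$, $\mu\ge\cot\bigl(\pi h_-/(2h_+)\bigr)$, and
\begin{equation}\label{explicit}
(3+\mu)a+10V\Lambda+4V^2\kappa<g .
\end{equation}
Suppose that $p$ and $p_t$ agree on an interval at time $t_0$. Then either the waves coincide at $t_0$, or $u_1-u_2$ has no zero on the bottom. In particular, they coincide at $t_0$ if their bottom velocities agree at one point, or if they have a common period and the same mean bottom velocity.
\end{thm}

\begin{proof}
By \eqref{coef}, $A$ is bounded, $A\ge g-3a-10V\Lambda$ and $b\le4V^2$. Hence \eqref{cond} holds on the whole line, and $A-\mu|H_x|$ has a positive lower bound. Let $\tau=\pi/(2h_+)$. Then
\begin{equation}\label{super}
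\B(\pm e^{\pm\tau\zeta})=e^{\pm\tau x}\bigl(b\tau\cos\tau S+A\sin\tau S\pm H_x\cos\tau S\bigr),
\end{equation}
and the bracket has a positive lower bound because $0\le\cot\tau S\le\mu$. So Lemma~\ref{wind} applies to
\begin{equation}\label{fsinh}
f=\pm W-\delta\sinh\tau\zeta,\qquad\delta>0,
\end{equation}
with either sign.

Since $W$ is bounded, the second term dominates for large $|x|$. For regular $x_1$ far to the left and $x_2$ far to the right, we therefore have
\[
f(x_1)>0>f(x_2),\qquad \Theta_f(x_1)>-3\pi/2,\qquad \Theta_f(x_2)<3\pi/2 .
\]
The lemma with $k=-2$ gives $Z_f(x_1,x_2)\le2$. This number is odd, because $f(x_1)f(x_2)<0$ and nonreal zeros occur in pairs. Thus $f$ has exactly one zero.

Suppose that $W\not\equiv0$ has a real zero. If it is multiple, then $f$ has at least two zeros for small $\delta$, by Hurwitz's theorem. If it is simple, choose the sign so that $\pm W$ increases through it. Then $f$ changes sign at least three times on the bottom for small $\delta$. Both cases are impossible.
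\end{proof}

The terms on the left of \eqref{explicit} are accelerations. In the shallow-water scaling, with wavelength $L\gg h$ and amplitude comparable to $h$, they are of order $gh/L$ or smaller. The condition therefore does not require small amplitude.

\section{Uniqueness for localized waves of arbitrary amplitude}\label{sec:main}

Assume now that two \emph{different} localized waves have the same bottom pressure on $J\times I$, where $J$ is an open interval. Their pressures then agree on $\mathbb R\times I$, so they have the same depth $h$. Equality of the functions $F$ reads
\begin{equation}\label{transport}
W_t+\tfrac12\bigl((w_1+w_2)W\bigr)'=0 .
\end{equation}
On the bottom this is a real transport equation with bounded smooth coefficients. If $W$ vanished identically at one time, it would do so at all times, and the waves would be the same. Hence $W\not\equiv0$ for every $t\in I$.

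We study the limit $x\to+\infty$. The boundary condition \eqref{bc} will show that $W$ decays exponentially. The balance of horizontal momentum will then show that the waves themselves do.

\subsection{The difference of the velocities in the far field}

From now on $\tau=\pi/(4h)$. For large $x$ we have $P_z\le-g/2$, while $D_tP$ is Lipschitz and vanishes on the surface. So $\ell$ is bounded there, and $A\to g$, $b\to0$, $H_x\to0$ uniformly in $t$. Fix $X_0$ such that the following hold for $x\ge X_0$, $t\in I$ and $j=1,2$:
\[
|\eta_j-h|\le h/10,\qquad |\eta_{j,x}|\le1/10,\qquad H_z\le -g/2,\qquad g/2\le A\le2g,\qquad \B e^{\tau\zeta}\ge \tfrac g4e^{\tau x},
\]
together with \eqref{cond}. For the last inequality see \eqref{super}.

Let $\eps_0(x)$ be the maximum of $|v_j|$, $|F|$ and $|\eta_{j,x}|$ over both waves, all $t\in I$ and all heights. Set
\begin{equation}\label{eps}
\eps(x)=e^{-\tau x}+\sup_{y\ge X_0}e^{-\tau|x-y|/2}\eps_0(y).
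\end{equation}
Then $\eps\to0$, $\log\eps$ is Lipschitz, and $\eps\in L^2(X_0,\infty)$. The last property follows from the square summability noted in Section~\ref{sec:rel}.

\begin{lem}\label{mode}
Let $t_0\in I$. Replace $I$, also in the definition of $\eps$, by a sufficiently small compact interval that is a neighborhood of $t_0$ in $I$. There is an integer $\nu\ge0$ such that, after exchanging the waves if necessary, $W\neq0$ and
\begin{equation}\label{modeest}
W=(-1)^\nu|W|e^{i\theta},\qquad \Bigl|\theta+\frac{\nu\pi z}{S}\Bigr|\le C\eps(x),\qquad
\Bigl|\frac{W'}{W}+\frac{\nu\pi}{S}\Bigr|\le\frac{C\eps(x)}{S-z}
\end{equation}
for $0\le z<S$ and all large $x$, uniformly for $t\in I$.
\end{lem}

\begin{proof}
Time is fixed in the first three steps.

\emph{Step 1: $W$ has finitely many zeros in the far field.} Write $\Theta=\Theta_W$. Let $x_1\ge X_0$ be regular, and let $k$ be an integer with $\Theta(x_1)>(k+\frac12)\pi$. Apply Lemma~\ref{wind} to $f=\pm W-\delta e^{\tau\zeta}$, with $\delta>0$ small and the sign chosen so that $(-1)^kf(x_1)>0$. Letting $\delta\to0$ and using Hurwitz's theorem, we obtain
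\begin{equation}\label{mono}
\Theta(x_2)\ge\bigl(k+\tfrac12+Z_W(x_1,x_2)\bigr)\pi\qquad\text{for all regular }x_2>x_1 .
\end{equation}
If instead we let $x_2\to\infty$ first, then $\Theta_f(x_2)\to\pi/4$, so $k+Z_f(x_1,\infty)\le-1$. Letting $\delta\to0$ afterwards gives $k+Z_W(x_1,\infty)\le-1$.

Thus $Z_W(x_1,\infty)$ is finite and $k\le-1$. Let $-\nu-1$ be the largest $k$ that occurs for any regular $x_1\geq X_0$. By \eqref{mono} and maximality, there is a regular point $X_1$ such that $W$ has no zeros in $\{x\ge X_1,\ |z|<S\}$ and
\begin{equation}\label{trap}
|\Theta(x)+\nu\pi|\le\pi/2\qquad\text{for all regular }x\ge X_1 .
\end{equation}

\emph{Step 2: the argument is bounded.} Label the waves so that $(-1)^\nu W>0$ on the bottom for $x\geq X_1$. In $T=\{x>X_1,\ 0<z<S\}$, let $\theta$ be the argument of $(-1)^\nu W$ that vanishes on the bottom. It extends continuously to boundary points where $W\ne0$. At such a point on $z=S$, taking one-sided limits in \eqref{trap} gives
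\begin{equation}\label{cone}
-\pi/2+\arctan S_x(x-)\le\theta+\nu\pi\le\pi/2+\arctan S_x(x+).
\end{equation}
Also $\theta$ is bounded on $x=X_1$.

Map $T$ conformally onto the unit disc. The map extends homeomorphically to the boundary, including the point at infinity, and $W$ becomes continuous on the closed disc. We use the following facts from \cite[Chapters 2 and 3]{Dur}:
\begin{itemize}
\item the boundary values of a bounded holomorphic function $W\not\equiv0$ satisfy $\log|W|\in L^1$;
\item a holomorphic function with real part bounded above lies in the Hardy space $H^q$ for all $q<1$;
\item a function in $H^q$ with integrable boundary values is their Poisson integral.
\end{itemize}
The first fact shows that the boundary zeros of $W$ have measure zero, so $\log|W|+i\theta$ has integrable boundary values. The other two show that $\theta$ is the Poisson integral of its boundary values. Hence $\theta$ is bounded in $T$.

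\emph{Step 3: a maximum principle.} Fix $x_0>X_1$, and let $B=\cosh\tau(x-x_0)\cos\tau z$. This function is harmonic. In $T$ it satisfies $B\ge\frac12\cosh\tau(x-x_0)$ and $|\nabla B|\le2\tau B$. By \eqref{eps}, on $z=S$ we have
\begin{equation}\label{dom}
|S(x)-S(x_0)|+b+|H_x|\le C\eps(x_0)B .
\end{equation}
For $0<\delta<1$ and a large constant $K$, consider the harmonic function
\[
\Phi=\theta+\delta\log\frac{|W|}{\sup|W|}+\frac{\nu\pi z}{S(x_0)}-K\eps(x_0)B .
\]
We claim that $\Phi\le0$. The constants $C$ below do not depend on $K$, $\delta$ or $x_0$.

The function $\Phi$ tends to $-\infty$ at infinity and at the zeros of $W$. It is negative on the bottom. For large $K$ it is negative on $x=X_1$, because $\eps(x_0)\ge e^{-\tau x_0}$. If the claim fails, $\Phi$ therefore has a positive maximum at a point of $z=S$ with $x>X_1$ and $W\ne0$.

At this point $K\eps(x_0)B\le C$, so the last two terms of $\Phi$ have gradient bounded by $C$. Write $\psi=\theta+\nu\pi$, so that $W=|W|e^{i\psi}$. From $\Phi>0$ and \eqref{dom},
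\begin{equation}\label{psilow}
\psi\ge(K-C)\eps(x_0)B>0 .
\end{equation}
The vector $e=-ie^{i\psi}/(1+i\delta)$ has argument $\psi-\pi/2-\arctan\delta$. By \eqref{cone}, this lies strictly between $-3\pi/4$ and $\arctan S_x(x+)$, so $e$ points into $T$. The derivative of $\Phi$ along $e$ is nonpositive, and hence
\[
-\frac{\Re W'}{|W|}=\Im\Bigl((1+i\delta)\frac{W'}{W}\,e\Bigr)\le C .
\]
Now \eqref{bc} gives $A\sin\psi\le Cb+|H_x|$. Since $0<\psi<3\pi/4$, we conclude from \eqref{dom} that $\psi\le C\eps(x_0)B$. For large $K$ this contradicts \eqref{psilow}, proving the claim.

The same reasoning applies when the signs of $\theta$ and $\nu\pi z/S(x_0)$ in $\Phi$ are reversed. In that case $\psi<0$, the vector $-ie^{i\psi}/(1-i\delta)$ points into $T$ by the left inequality in \eqref{cone}, and one finds $\Re W'\le C|W|$. Letting $\delta\to0$, we obtain
\[
|\theta+\nu\pi z/S(x_0)|\le K\eps(x_0)B .
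\]
At $x=x_0$ this is the first estimate in \eqref{modeest}. For the second, apply the interior gradient estimate to the odd extension of $\theta+\nu\pi z/S(x_0)$, on the disc with center $x_0+iz$ and radius $(S(x_0)-z)/2$.

\emph{Step 4: uniformity in time.} On the bottom, \eqref{modeest} gives $x^{-1}\log|W|\to-\nu\pi/h$. Along the characteristics of \eqref{transport}, both $x$ and $\log|W|$ change by bounded amounts. So $\nu$ is independent of $t$, and $\Theta(x)\to-\nu\pi$ for each $t$.

Choose a far regular point at time $t_0$ where $|\Theta+\nu\pi|<\pi/8$. By continuity, each nearby time has a nearby regular point $X_1$ with $|\Theta(X_1)+\nu\pi|<\pi/2$. Moreover, $\theta$ is uniformly bounded on these vertical segments, and the sign of $W(X_1)$ is fixed. Apply \eqref{mono} with $x_1=X_1$ and $k=-\nu-1$. Since $\Theta\to-\nu\pi$, we find $Z_W(X_1,\infty)=0$ and the lower bound in \eqref{trap}. A violation of the upper bound would contradict \eqref{mono} with $k=-\nu$. Thus Steps 2 and 3 apply with uniform constants.
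\end{proof}

We keep this smaller interval $I$. Let $(U_j,V_j)$ be the velocity of wave $j$ on its own surface, and set
\[
\alpha=U_1-U_2,\qquad\beta=V_1-V_2,\qquad s=V_1+V_2,\qquad W_S=W|_{z=S}.
\]
Then $\alpha-i\beta=W_S+O(|n|)$. By \eqref{exact}, $s\beta=\int_{\eta_2}^{\eta_1}H_z\,dz$, so $|n|\le C|s||\beta|$. Also $|s|\le2\eps\to0$, and $|\Im W_S|\le C\eps\Re W_S$ by Lemma~\ref{mode}. For large $x$ these facts give
\begin{equation}\label{traces}
\alpha\ge\tfrac12|W_S|,\qquad|\beta|\le C\eps|W_S|,\qquad|n|\le C|s|\,\eps\,|W_S| .
\end{equation}
We also introduce the fluxes $\Psi_j=\int_0^{\eta_j}u_j\,dz$ and their difference $\Psi=\Psi_1-\Psi_2$. Conservation of mass gives $\Psi_x=-n_t$, and $\Psi\to0$ uniformly as $x\to\infty$.

\begin{lem}\label{size}
Let $m(x)=|W(x,t_0)|$, evaluated on the bottom. There is $\lambda_0>0$ such that for large $x$, $t\in I$ and $0<\lambda\le\lambda_0$,
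\begin{equation}\label{avg}
C^{-1}\lambda^2m(x)\le\int_x^{x+\lambda}|W_S|\,dy\le Cm(x).
\end{equation}
Moreover, $\nu\ge1$. Consequently $\int_x^\infty|W_S|\,dy\le Cm(x)$, and $m(x)=O(e^{-\gamma x})$ for every $\gamma<\pi/h$.
\end{lem}

\begin{proof}
By \eqref{transport} and \eqref{modeest}, the $x$- and $t$-derivatives of $\log|W|$ on the bottom are bounded. So $|W(x,t)|$ is comparable to $m(x)$. By \eqref{modeest}, we can choose $\lambda_0<h/2$ such that $|W'/W|\le10^{-3}/(S-z)$ when $S-z\le\lambda_0$ and $x$ is large.

Let $W_0$ be the value of $W$ at $x+i(S(x)-\lambda/10)$. Integrating $W'/W$ upward from the bottom gives
\[
C^{-1}\lambda^{1/1000}m(x)\le|W_0|\le C\lambda^{-1/1000}m(x).
\]
Apply Cauchy's theorem to the region $S-\lambda/10<z<S$ over $[x,x+\lambda]$. On its lower edge, $|W/W_0-1|\le1/50$. Each vertical edge contributes at most $\lambda|W_0|/9$ to $\int W\,d\zeta$. So the integral along $z=S$ has modulus comparable to $\lambda|W_0|$. The argument of $W\,d\zeta$ is small along this edge, so the same is true of $\int_x^{x+\lambda}|W_S|\,dy$. This proves \eqref{avg}.

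Suppose that $\nu=0$. Then \eqref{modeest} gives $\int_0^S\Re W\,dz\ge m/C$, and this integral equals $\Psi+O(|n|)$. Take a nonzero smooth function $\chi(t)\ge0$ supported in the interior of $I$, and let
\[
G(x)=\int_x^{x+\lambda_0}\!\!\int_I\chi\Psi\,dt\,dy,\qquad\text{so that}\qquad G_x=\int_x^{x+\lambda_0}\!\!\int_I\chi_t\,n\,dt\,dy .
\]
By \eqref{traces} and \eqref{avg}, $\int_x^{x+\lambda_0}|n|\,dy\le C\eps^2m$. Hence, for large $x$, we have $G\ge m/C>0$ and $|G_x|\le C\eps^2G$. Since $\eps^2$ is integrable, $G$ cannot tend to zero. This contradicts $\Psi\to0$, so $\nu\ge1$. The last two assertions follow from \eqref{avg} and $m_x/m\to-\nu\pi/h$.
\end{proof}

\subsection{The sum of the vertical velocities}

We have shown that $\beta$ is small, and we now turn to $s$. We use two standard interpolation inequalities. Let $f$ have bounded derivatives of all orders, and let $0<r<1$. Then every derivative of $f$ is bounded by $C(\sup|f|)^r$, and on an interval of length $\lambda_0$ one has $\sup|f|\le C(\int|f|)^r$. We apply the first on $[X,\infty)\times I$ and on the fluid region above this set. The constants do not depend on $X$.

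\begin{lem}\label{sum}
Let $\sigma(X)=\sup_{x\ge X,\,t\in I}|s|$ and $\eps^*(X)=\sup_{x\ge X}\eps$. For every $N\ge1$ and all large $X$,
\[
\sigma(X)\le C_N\,\eps^*(X)^N .
\]
\end{lem}

\begin{proof}
Equations \eqref{euler} imply $u_t=-H_x+(uv)_z$. Integrating over the depth gives
\[
\Psi_{j,t}=U_j(\eta_{j,t}+V_j)-\int_0^{\eta_j}H_x\,dz .
\]
Subtract these identities and use $U_j\eta_{j,x}=V_j-\eta_{j,t}$. We obtain
\begin{equation}\label{mom}
\alpha s=\Psi_t-(U_1+U_2)n_t-U_1U_2n_x+\int_{\eta_2}^{\eta_1}H_x\,dz .
\end{equation}

We may assume $\sigma=\sigma(X)>0$. The supremum is attained at some $(x_0,t_1)$. By interpolation, $|s_x|+|s_t|\le C\sigma^{1-1/(3N)}$ on $[X,\infty)\times I$. Let $\lambda=c\,\sigma^{1/(3N)}$, with $c>0$ small and independent of $X$. Then $\lambda\le\lambda_0$, and there is a square $Q=[x_0,x_0+\lambda]\times I_1$, with $t_1\in I_1\subset I$, on which $s$ has one sign and $|s|\ge\sigma/2$.

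Choose a smooth $\chi\ge0$ supported in the interior of $Q$, equal to $1$ on the concentric square of half the side, with derivatives of order $k$ bounded by $C\lambda^{-k}$ for $k\le2$. By \eqref{traces} and \eqref{avg},
\begin{equation}\label{lower}
\Bigl|\iint\chi\,\alpha s\Bigr|\ge C^{-1}\sigma\lambda^3m(x_0).
\end{equation}

To estimate the right side of \eqref{mom}, put $R(x,t)=\int_x^\infty n\,dy$. By \eqref{traces} and Lemma~\ref{size},
\[
|R|\le\int_{x_0}^\infty|n|\,dy\le C\sigma\eps^*m(x_0)\qquad\text{on }Q .
\]
Since $\Psi_x=-n_t$ and $\Psi\to0$, we have $\Psi=R_t$ in the sense of distributions. Thus
\[
\Bigl|\iint\chi\Psi_t\Bigr|=\Bigl|\iint\chi_{tt}R\Bigr|\le C\sigma\eps^*m(x_0).
\]
After integration by parts, the remaining terms contribute at most $C\lambda^{-1}\iint_Q|n|\le C\sigma\eps^*m(x_0)$. Comparison with \eqref{lower} gives $\lambda^3\le C\eps^*$, which is the assertion.
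\end{proof}

\subsection{The uniqueness theorem}

\begin{thm}\label{main}
Suppose that two localized waves have the same bottom pressure $p$ on $J\times I$, where $J$ is a nonempty open interval. Then either their surfaces and velocity fields coincide for all $t\in I$, or
\begin{equation}\label{fast}
p(x,t)-gh=O(e^{-\gamma|x|})\quad\text{as }x\to\pm\infty,\qquad\text{for every } t\in I\text{ and every }\gamma<\pi/h .
\end{equation}
\end{thm}

\begin{proof}
Suppose that the waves differ. Fix $t_0\in I$ and shrink $I$ as in Lemma~\ref{mode}. By reflection in $x$, it suffices to consider $x\to+\infty$. From \eqref{traces}, Lemma~\ref{size} and interpolation, $|\beta|\le C_\gamma e^{-\gamma x}$ for every $\gamma<\pi/h$. Hence
\begin{equation}\label{M}
M(X):=\sup_{x\ge X,\,t\in I}\bigl(|V_1|+|V_2|\bigr)\le\sigma(X)+C_\gamma e^{-\gamma X}.
\end{equation}
Each $v_j$ is harmonic and vanishes on the bottom. For $0<\gamma<\pi/h$ and large $X$, comparison with $M(X)+Ce^{-\gamma(x-X)}\cos\gamma(z-h/2)$ gives
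\begin{equation}\label{v}
|v_j|\le M(X)+Ce^{-\gamma(x-X)}\qquad(x\ge X).
\end{equation}

Put $\omega=\omega(X)=M(X)+e^{-\tau X}$. For $x\ge2X$ we have $|v_j|\le C\omega$, so each derivative of $v_j$ is $O(\omega^{1/2})$ there. Since $w'=-v_z-iv_x$, it follows that
\begin{equation}\label{Fprime}
F'=-\bigl(w'_t+(w')^2+ww''\bigr)
\end{equation}
is $O(\omega^{1/2})$. On the bottom $F=p_x$ and $F'=p_{xx}$, and $p$ is bounded. Landau's inequality on a half line, $\|p_x\|_\infty^2\le4\|p\|_\infty\|p_{xx}\|_\infty$, gives $F=O(\omega^{1/4})$ on the bottom. Vertical integration extends this bound to all heights. Finally, $\eta_x=-(H_x-2vv_x)/P_z$ on the surface. Altogether $\eps_0\le C\omega^{1/4}$ for $x\ge2X$, and \eqref{eps} yields
\[
\eps^*(3X)\le C\omega(X)^{1/4}.
\]
By Lemma~\ref{sum},
\begin{equation}\label{flat}
\sigma(3X)\le C_N\,\omega(X)^N\qquad\text{for every }N .
\end{equation}

Taking $N=3$ and using \eqref{M}, we find $\omega(3X)\le C\omega(X)^3$. As $\omega\to0$, we can choose a large $X_2$ with $\sqrt C\,\omega(X_2)\le1/2$. Iteration gives $\sqrt C\,\omega(3^kX_2)\le2^{-3^k}$. Since $\omega$ is nonincreasing, it decays exponentially at some positive rate. By \eqref{flat}, $\sigma$ then decays faster than every exponential. Hence \eqref{M} gives $M(X)=O(e^{-\gamma X})$ for all $\gamma<\pi/h$.

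Comparison with $Ce^{-\gamma x}\cos\gamma(z-h/2)$ now shows that $v_j=O(e^{-\gamma x})$ for all $\gamma<\pi/h$. By interpolation and \eqref{Fprime}, the same holds for $p_{xx}$. Integrating twice from infinity proves \eqref{fast} at time $t_0$.
\end{proof}

Condition \eqref{fast} involves only the pressure, and it is very restrictive. The reason is that a positive superharmonic disturbance of the pressure cannot decay at a rate exceeding $\pi/(2h)$. A similar use of positivity to produce exponential tails is known for the Camassa--Holm equation \cite{HMPZ}.

Call a localized wave \emph{determined} if no other localized wave has the same bottom pressure on $J\times I$.

\begin{cor}\label{cor}
Let $t_0\in I$.
\begin{enumerate}
\item[(a)] Every localized wave with $\eta(\cdot,t_0)\ge h$ is determined, whatever its velocity field.
\item[(b)] Fix a surface $\eta_0$ and a velocity field $w_0\not\equiv0$. For all $\lambda>0$ with at most one exception, every localized wave with state $(\eta_0,\lambda w_0)$ at time $t_0$ is determined.
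\item[(c)] Two localized waves that satisfy the bounds of Theorem~\ref{instant} at time $t_0$ and have the same bottom pressure on $J\times I$ coincide.
\end{enumerate}
\end{cor}

\begin{proof}
Let $q$ be bounded, positive and superharmonic in $|z|<\eta(x,t_0)$. On a half strip $x\ge X$, $|z|\le2h/3$, it dominates a positive multiple of $e^{-3\pi x/(4h)}\cos\bigl(3\pi z/(4h)\bigr)$. Hence $q(x,0)$ cannot decay as in \eqref{fast}.

(a) The even extension of $q=P+g(z-h)$ is superharmonic, and its boundary values $g(\eta-h)$ are nonnegative. If $q\not\equiv0$, then $q>0$. In that case \eqref{fast} fails, and Theorem~\ref{main} applies.

If $q\equiv0$, then $\nabla v=0$, so $w=0$ and $\eta=h$ at time $t_0$. Then $H=g(h-z)$. By \eqref{exact}, $H_t$ vanishes on the surface, and hence everywhere by the maximum principle. Any other wave with the same pressure therefore satisfies $v(g+4vv_z)=0$ on its surface at $t_0$. If $v\not\equiv0$, then $v^2$ attains a positive maximum on the surface. There $vv_z\ge0$, which is a contradiction. So the other wave is also at rest at $t_0$, and the two coincide by \eqref{transport}.

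(b) Let $P_\lambda$ be the pressure at time $t_0$ of a wave with state $(\eta_0,\lambda w_0)$. For $\lambda_1>\lambda_2>0$, the function $q=P_{\lambda_1}-P_{\lambda_2}$ vanishes on the surface and has $q_z=0$ on the bottom. Also $\Delta q=-2(\lambda_1^2-\lambda_2^2)|\nabla v_0|^2$ is nonpositive and not identically zero. Thus the even extension of $q$ is positive and superharmonic, and \eqref{fast} cannot hold for both $\lambda_1$ and $\lambda_2$.

(c) Suppose that the waves differ, and let $x_2$ be regular for $W$ at time $t_0$. In \eqref{fsinh}, choose the sign so that $f(x_2)<0$ for small $\delta$. For $x_1$ far to the left, $f(x_1)>0$, so $Z_f(x_1,x_2)\ge1$. Lemma~\ref{wind} with $k=-2$ gives $\Theta_f(x_2)\ge-\pi/2$, and letting $\delta\to0$ gives $\Theta_W(x_2)\ge-\pi/2$. But $\Theta_W\to-\nu\pi\le-\pi$ by Lemmas~\ref{mode} and~\ref{size}, a contradiction.
\end{proof}

\section{Conclusion}

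The traveling-wave assumption is not needed for the bottom pressure to determine a nonlinear water wave. For localized waves of any amplitude, a record on an arbitrarily small space-time rectangle fixes the depth, the surface and the velocity field, except possibly when the pressure has the rapid decay \eqref{fast}. This settles uniqueness for all smooth localized waves of elevation, and for all but at most one member of each family $(\eta_0,\lambda w_0)$. Under \eqref{explicit}, data at one instant and one value of the current suffice, with or without decay.

Several questions remain open. We have not excluded the alternative \eqref{fast} for waves outside Corollary~\ref{cor}, although we know of no two distinct localized waves with the same bottom pressure. For unsteady periodic waves, our result requires \eqref{explicit}. Finally, the theorems concern exact data. Since $H$ is obtained by analytic continuation, a numerical reconstruction based on \eqref{exact} will need regularization and a separate stability analysis.

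\end{document}
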